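\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\def\reals{{\mathbb R}}
\def\C{{\cal C}}
\def\L{{\cal L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Distinct distances in strictly convex normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in a plane equipped with an arbitrary strictly
convex norm. We show that some point of $P$ has $\Omega(n^{5/6}/\log^3 n)$
distinct distances to the other points, with a constant that does not depend on
the norm. This improves the bound $\Omega(n^{3/4})$ of Garibaldi~\cite{Ga}, and
passes Sz\'ekely's exponent $4/5$ with no assumption on the smoothness of the
norm, on its bisectors, or on the spacing of the points.
\end{abstract}

\section{Introduction}

Erd\H os~\cite{Er} asked in 1946 how few distinct distances can be determined by
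$n$ points in the plane. For the Euclidean norm, Guth and Katz~\cite{GK} gave the
nearly tight lower bound $\Omega(n/\log n)$. When the distances are measured from
a single point of the set, Sz\'ekely~\cite{Sz97} obtained the exponent $4/5$,
Solymosi and T\'oth~\cite{ST} raised it to $6/7$, Katz and Tardos~\cite{KT} to
$0.864$, and a recent preprint~\cite{OA} to $1-\varepsilon$.

The same question has long been asked for other norms; see \cite{BMP,GIS}. Some
hypothesis is needed, since the square grid has only $O(\sqrt n)$ distances in
the $\ell_\infty$-norm. The natural one is \emph{strict convexity}, meaning that
the unit circle contains no segment. To our knowledge, the best bound valid for
all such norms has been $\Omega(n^{3/4})$, due to Garibaldi~\cite{Ga}. Stronger
bounds have required further assumptions. Garibaldi reached the exponent $4/5$
under conditions on the bisectors of the norm, and MacArthur and
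Sheffer~\cite{MS} recently adapted Sz\'ekely's argument to o-minimal norms whose
nonlinear bisectors have finite pairwise intersections. AlQady et al.~\cite{Al}
obtained $6/7-\varepsilon$ for the $\ell_p$-norms with integer $p>2$. Guth,
Iosevich, Ou and Wang~\cite{GIOW} obtained $4/5-\varepsilon$ for evenly spaced
sets in smooth norms of positive curvature. Alon, Buci\'c and
Sauermann~\cite{ABS} showed that the answer is $(1-o(1))n$ for typical norms, in
the sense of Baire category.

We prove the lower bound $\Omega(n^{5/6}/\log^3 n)$ for every strictly convex
norm and every set of $n$ points, and the distances can all be measured from one
of the points. We do not reach a near-linear bound, which remains open.

\paragraph{The approach.}
The arguments of \cite{Sz97,ST} use the fact that Euclidean bisectors are lines.
In a general norm two bisectors can cross arbitrarily often, and there is no
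rotation group to fall back on. We work instead with the order of the points along
a bisector, and with the strict triangle inequality. Here is an outline, in which
constant and logarithmic factors are ignored.

Suppose that every point has at most $t$ distances, and put $k=n/t$. As in
\cite{ST}, we group the points on the circles around each \emph{pin} $a\in P$ into
consecutive triples $(b_1,b_2,b_3)$, about $n^2$ triples in all. We cut the plane
into $k^2$ cells with $n/k^2$ points each, so that most triples lie in one cell.
A typical pair $b_i,b_j$ then has $k^2$ pins on its bisector. Let $a_{ij}$ be the
pin that follows $a$ on this bisector. The segments $aa_{ij}$ turn out to have few
crossings, so, by the crossing lemma, most of them belong to a set of only
$n^2/k^4$ distinct segments.

The \emph{type} of a triple records $a$, $a_{12}$, $a_{13}$, $a_{23}$, and the
cell. The directions at $a$ fall into $k$ wedges, each of which meets $k$ cells and
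offers $n/k^5$ choices for each $a_{ij}$. There are thus $n^4/k^{13}$ types, and
the Cauchy--Schwarz inequality produces $k^{13}$ pairs of triples of equal type.

In the Euclidean plane the three bisectors determine the directions from $a$ to
the points of the triple, an observation that is central to \cite{ST}. This fails
for other norms, and our main new ingredient is a substitute for it. If
$(b_1,b_2,b_3)$ and $(c_1,c_2,c_3)$ have the same type, then one of the lines
$b_ic_i$ must meet one of the short segments $aa_{ij}$. There are $n^2/k^2$ pairs
of points that share a cell, and each accounts for $n/k^3$ such events. (Gaining
from pairs that share a cell is in the spirit of the proximity technique of
Solymosi and Zahl~\cite{SZ}.) Hence $k^{13}\le n^3/k^5$, which gives
$t\ge n^{5/6}$.

Section~\ref{sec:main} gives the proof in full, and Section~\ref{sec:disc}
describes an extension and what remains open.

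\section{Distinct distances from a single point} \label{sec:main}

Fix a strictly convex norm on $\reals^2$, and write $|pq|$ for the distance between
$p$ and $q$. Circles are always circles of this norm, of positive radius, and all
implied constants are absolute. We use two standard properties (see \cite{MSW}).
\begin{itemize}
\item[(N1)] $|pq|\le |pz|+|zq|$, with equality if and only if $z$ lies on the
segment $pq$.
\item[(N2)] A circle is a closed convex curve that has its center in its interior
and meets every line in at most two points.
\end{itemize}
If two noncollinear segments $au$ and $a'v$ cross at a point $z$ interior to both,
then (N1), applied to $a,z,v$ and to $a',z,u$, gives
\begin{equation} \label{eq:quad}
|au|+|a'v| > |av|+|a'u| .
\end{equation}
The following fact is well known, and we include its proof for completeness.

\begin{proposition} \label{prop:sep}
If $a\ne a'$, $b\ne b'$, $|ab|=|ab'|$, and $|a'b|=|a'b'|$, then $b$ and $b'$ lie
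strictly on opposite sides of the line $aa'$. In particular, two distinct circles
have at most two common points.
\end{proposition}

\noindent{\bf Proof.}
If one of $b,b'$ lies on the line, then one of $|aa'|$, $|ab|$, $|a'b|$ is the sum
of the other two, so by (N1) both points lie on the line. But a point of the line
is determined by its distances from $a$ and $a'$, a contradiction.

Suppose then that $b$ and $b'$ lie strictly on the same side, so that $aa'$ is an
edge of the convex hull of the four points. If the hull is a quadrilateral, its
diagonals violate (\ref{eq:quad}). Otherwise we may assume that $b'$ lies in the
closed triangle $aa'b$. Let $z$ be the point where the ray from $a$ through $b'$
meets the side $a'b$. Then
$$
|ab'|+|b'a'| \le |az|+|za'| \le |ab|+|ba'| .
$$
The two ends are equal, so (N1) forces $b'=z$ and $z=b$, again a contradiction.
$\Box$

\medskip

Write $\sigma(p,q)$ for the slope of the line $pq$. The next proposition is the
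substitute promised in the introduction. In it, $a_{ij}$ and $a_{ji}$ denote the
same point.

\begin{proposition} \label{prop:parity}
Let $(b_1,b_2,b_3)$ and $(c_1,c_2,c_3)$ be disjoint triples of points to the right
of a point $a$. Suppose that each triple lies on a circle centered at $a$ and is
listed in increasing order of slope from $a$. For $1\le i<j\le 3$, let $a_{ij}$ be a
point strictly to the right of $a$ and strictly to the left of $b_i,b_j,c_i,c_j$,
such that
$$
|a_{ij}b_i|=|a_{ij}b_j| \qquad\text{and}\qquad |a_{ij}c_i|=|a_{ij}c_j| .
$$
Then, for some $i\ne j$, the line $b_ic_i$ meets the closed segment $aa_{ij}$.
\end{proposition}

\noindent{\bf Proof.}
Assume the contrary. None of the lines $b_ic_i$ passes through $a$, so
$\sigma(a,c_i)-\sigma(a,b_i)$ has a sign $s_i\in\{+1,-1\}$. Fix $i<j$, and put
$a'=a_{ij}$ and $f(z)=|az|-|a'z|$.

Consider two points $u,v$ to the right of $a'$, with $\sigma(a,u)<\sigma(a,v)$ and
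$\sigma(a',u)<\sigma(a',v)$. Suppose first that both lie above the line $aa'$. Then
the line $au$ has $a'$ below it and $v$ above it, and the line $a'v$ has $u$ below
it and $a$ above it. The segments $au$ and $a'v$ therefore cross, and
(\ref{eq:quad}) gives $f(v)<f(u)$. If both points lie below the line $aa'$, then it
is $av$ and $a'u$ that cross, and we get $f(v)>f(u)$.

By Proposition~\ref{prop:sep}, $b_i$ and $c_i$ lie below the line $aa'$, and $b_j$
and $c_j$ lie above it. By assumption, $a$ and $a'$ lie strictly on the same side
of the line $b_ic_i$. The triangles $ab_ic_i$ and $a'b_ic_i$ thus have the same
orientation, so $\sigma(a',c_i)-\sigma(a',b_i)$ also has the sign $s_i$. The same
holds with $j$ in place of $i$. The preceding paragraph now shows that
$f(c_i)-f(b_i)$ has the sign $s_i$, and that $f(c_j)-f(b_j)$ has the sign $-s_j$.
These two differences are equal, because $f(b_i)=f(b_j)$ and $f(c_i)=f(c_j)$.

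Hence $s_i=-s_j$ for all $i<j$, which is impossible for three signs.
$\Box$

\medskip

We also need a partition of the plane, obtained by the random sampling method of
Clarkson et al.~\cite{CEGSW}.

\begin{proposition} \label{prop:cells}
Let $n$ be sufficiently large, and let $P$ be a set of $n$ points with distinct
$x$-coordinates. Let $\C$ be a set of at most $n^2$ circles, let $\L$ be a multiset
of at most $n^2$ nonvertical lines, and let $1\le r\le\sqrt n$ be an integer. Then
there are $O(r^2)$ disjoint connected open sets, called \emph{cells}, with the
following properties.
\begin{itemize}
\item[(i)] The complement $Z$ of the union of the cells is covered by at most $r$
circles of $\C$ and finitely many lines. The boundary of each cell is covered by at
most four of these curves.
\item[(ii)] Each cell meets $O(|\C|\log n/r)$ circles of $\C$ and
$O(|\L|\log n/r)$ lines of $\L$.
\item[(iii)] Each cell contains at most $2n/r^2$ points of $P$.
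\end{itemize}
\end{proposition}

\noindent{\bf Proof.}
Draw $r$ independent uniform samples from each of $\C$ and $\L$. Split the sampled
circles at their leftmost and rightmost points. From these points, and from every
intersection point of two sampled curves, draw vertical segments up and down to
the next sampled curve, or to infinity. Any two distinct curves meet at most twice,
so we obtain $O(r^2)$ open regions, each of the form
$$
\{(x,y) \mid x_1<x<x_2,\ g_1(x)<y<g_2(x)\} .
$$
Here $g_1,g_2$ describe half-circles or lines, or are infinite, and $x_1,x_2$ are
abscissae of intersection points or extreme points, or are infinite. The full
families $\C$ and $\L$ define only $O(n^{12})$ such regions. A region that meets
more than a fraction $13\ln n/r$ of either family avoids the sample with
probability at most $n^{-13}$. Hence some sample satisfies (i) and (ii).

Finally, cut the regions by vertical segments that avoid $P$, into cells with at
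most $\lceil n/r^2\rceil$ points each. At most $r^2$ cuts are needed, and (i) and
(ii) are preserved.
$\Box$

\medskip

We now turn to the distances. Let $P$ be a set of $n$ points, with $n$ larger than
a suitable absolute constant. After a linear change of coordinates, the points have
distinct $x$-coordinates. Put
$$
\lambda=\log_2 n,\qquad
t=\left\lfloor \frac{n^{5/6}}{\lambda^3}\right\rfloor,\qquad
h=128\lambda t,\qquad
M=\left\lfloor \frac{n^2}{96\lambda}\right\rfloor .
$$
Suppose, for a contradiction, that every point of $P$ has at most $t$ distinct
distances to the other points. Then no line contains more than $t+1$ points of $P$,
as we see by measuring from the first point on the line.

\paragraph{Choosing the triples.}
Sort the slopes determined by $P$, and halve the list repeatedly until single
slopes remain. This gives a binary tree of depth at most $2\lambda$. We identify
each node with the closed interval spanned by its slopes, so nodes of the same
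depth are disjoint intervals.

Call $p\in P$ \emph{$J$-light} if at most $h$ points $q\in P\setminus\{p\}$ satisfy
$\sigma(p,q)\in J$. Every point is light for every leaf, since $t\le h$, and no
point is light for the root, since $h<n-1$. To each pair of points of $P$ assign the
highest node $J$ that contains their slope and for which both are light. One of the
two points is not light for the parent of $J$. Call it $a$, and call the other
point $b$.

By the pigeonhole principle, there are at least
$\binom n2/(4\lambda)\ge n^2/(16\lambda)$ pairs for which $J$ has the same depth
and $b$ lies on the same side, left or right, of $a$. We keep only these pairs.
Replacing $P$ by $-P$ if necessary, we may assume that $b$ lies to the right of
$a$.

The nodes of this depth will be called \emph{classes}. A pair $(a,J)$ that arises
from one of the kept pairs is a \emph{flag}. For fixed $a$, the parents of its
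classes are disjoint intervals for which $a$ is not light, so there are at most
$n/h$ of them. Thus there are at most $2n^2/h$ flags.

For points $p,q$ of the plane, write $p\prec_J q$ if $q$ lies strictly to the right
of $p$ and $\sigma(p,q)\in J$. This relation is transitive, because $J$ is an
interval. The \emph{wedge} of the flag $(a,J)$ is $\{z\mid a\prec_J z\}$.

For each flag $(a,J)$ and each circle centered at $a$, take the points $b$ of the
circle for which $(a,b)$ is a kept pair with class $J$. Sort them by their slopes
from $a$, and group them into consecutive disjoint triples, leaving out at most two
points. Altogether at most $2t\cdot 2n^2/h=n^2/(32\lambda)$ pairs are left out, so
we get at least $M$ triples, of which we retain exactly $M$. A triple
$(b_1,b_2,b_3)$ is always listed by increasing slope, and comes together with its
flag $(a,J)$. We call $a$ its \emph{pin}. The construction ensures the following.
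\begin{itemize}
\item[(T1)] The points $a,b_1,b_2,b_3$ are all $J$-light, and $a\prec_J b_i$ for
each $i$.
\item[(T2)] Triples with the same pin are disjoint. In particular, a flag has at
most $h$ triples.
\item[(T3)] Define the \emph{arc} of a triple as the part of its circle, to the
right of the pin, between $b_1$ and $b_3$. The arcs on any one circle are disjoint.
\end{itemize}

\paragraph{Placing the triples in cells.}
Let $\C$ be the set of the at most $nt$ circles that carry triples. For each flag
$(a,J)$, put in $\L$ the two lines through $a$ whose slopes are the endpoints of
$J$, so that $|\L|\le 4n^2/h$. Apply Proposition~\ref{prop:cells} with
$$
r=\left\lfloor \frac{\delta n}{\lambda^2 t}\right\rfloor ,
$$
where $\delta>0$ is a small constant.

The circles in part (i) of the proposition carry at most $rn=o(M)$ triples. Any
other circle $C\in\C$ meets $Z$ in finitely many points. If there are any, they cut
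$C$ into $|C\cap Z|$ open pieces, each of which lies in a cell and starts on the
boundary of that cell. The boundary of a cell meets $C$ in at most eight points, so
$|C\cap Z|$ is at most eight times the number of cells that $C$ meets. By (T3) and
(ii), the number of triples on these circles whose arcs meet $Z$ is
$$
O\left(r^2\cdot \frac{nt\lambda}{r}\right)=O\left(\frac{\delta n^2}{\lambda}\right).
$$
We fix $\delta$ so that at most $M/10$ triples have arcs that meet $Z$, and we
discard those triples. Each remaining triple lies in a single cell. From now on
$$
r=\Theta(n^{1/6}\lambda),\qquad h=\Theta(n^{5/6}\lambda^{-2}),\qquad
M=\Theta(n^2\lambda^{-1}).
$$

For a flag $F$, let $Q_F$ be the number of cells that meet its wedge. A cell is
contained in at most one wedge of any given pin. If it meets a wedge without being
contained in it, then, being connected, it meets one of the two lines of that flag.
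Therefore
\begin{equation} \label{eq:Q}
\sum_F Q_F = O\left(nr^2+r^2\cdot\frac{n^2\lambda}{hr}\right)
= O\left(n^{4/3}\lambda^4\right).
\end{equation}

\paragraph{The pins along a bisector.}
A \emph{chord} is an unordered pair of points $\{b,b'\}$ that belongs to some
remaining triple. The pins of all the triples that contain it are the \emph{pins of
the chord}. By (iii), there are at most $n^2/r^2$ chords.

Let $a,a'$ be two pins of the chord $\{b,b'\}$, with $a$ to the left of $a'$, and
let $J,J'$ be the classes of the corresponding triples. By
Proposition~\ref{prop:sep}, the line $aa'$ strictly separates $b$ from $b'$. Both
points lie to the right of both pins. Hence $\sigma(a,a')$ lies strictly between
$\sigma(a,b)$ and $\sigma(a,b')$, and also strictly between $\sigma(a',b)$ and
$\sigma(a',b')$. It follows that $J=J'$ and $a\prec_J a'$. So each chord has a
well-defined class $J$, and its pins, taken from left to right, increase in the
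order $\prec_J$.

Moreover, each of the inequalities $\sigma(a,b)<\sigma(a,b')$ and
$\sigma(a',b)<\sigma(a',b')$ is equivalent to $b$ lying below the line $aa'$. Thus
$b$ lies below all the lines through two pins of the chord, or above all of them.
Since $\sigma(a,b)$ is a weighted average of $\sigma(a,a')$ and $\sigma(a',b)$, with
positive weights, we have $\sigma(a',b)<\sigma(a,b)$ in the first case and
$\sigma(a',b)>\sigma(a,b)$ in the second. That is,
\begin{equation} \label{eq:mono}
\text{$\sigma(a,b)$ is strictly monotone as $a$ runs through the pins from left to right.}
\end{equation}

Put
$$
\ell=\left\lfloor \frac{Mr^2}{20n^2}\right\rfloor=\Theta(n^{1/3}\lambda).
$$
Split the sorted list of pins of each chord into \emph{blocks} of $\ell$
consecutive pins, with fewer than $\ell$ pins left over. There are at most $3M/\ell$
blocks. A block inherits the class of its chord, and we view it as a polygonal path,
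whose $\ell-1$ edges we call \emph{links}. Each link is assigned to its chord and to
the triple that contains this chord and has the left endpoint of the link as its
pin.

A chord of a triple fails to receive a link only if the pin is left over or is the
last one in its block. This happens at most $\ell n^2/r^2+3M/\ell\le M/10$ times.

We will use the following estimate twice:
\begin{equation} \label{eq:blocks}
\text{for each $b\in P$ and each class $J$, at most $2h/\ell$ blocks of class $J$ have $b$ in their chord.}
\end{equation}
Indeed, if there is such a block then $b$ is $J$-light by (T1), so at most $h$
points occur as pins in these blocks. By (T2), each of them is a pin of at most two
chords that contain $b$, and so occurs in at most two of the blocks.

\paragraph{Most links are repeated often.}
We next bound the number $X$ of pairs of links that have a common point. Any two
points on a block of class $J$ span a line with slope in $J$. Hence two blocks of
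different classes have at most one common point, and contribute at most four pairs.

Two blocks of the same class, possibly equal, contribute at most $4\ell$ pairs. This
is because both paths are $x$-monotone, and whenever two links meet, the
$x$-projection of one contains the left endpoint of the $x$-projection of the other.

Fix a block $\gamma$ of class $J$, with leftmost pin $a$. Suppose that a block
$\gamma'$ of the same class meets $\gamma$ at a point $z$, and let $b$ be a point of
the chord of $\gamma'$. Then $z=a$ or $a\prec_J z$, and also $z\prec_J b$, so
$a\prec_J b$. Since $a$ is $J$-light, there are at most $h$ choices for $b$. By
(\ref{eq:blocks}), there are then at most $2h^2/\ell$ choices for $\gamma'$. As
$h^2\ell=\Theta(n^2\lambda^{-3})$ is smaller than $M$, we obtain
$$
X\le 4\left(\frac{3M}{\ell}\right)^2+\frac{3M}{\ell}\cdot\frac{2h^2}{\ell}\cdot4\ell
\le \frac{60M^2}{\ell^2}.
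$$

The links form a multigraph on $P$ with at most $3M$ edges, and its crossing number
is at most $X$. To see this, move the points to general position, by so little that
disjoint links stay disjoint, and draw repeated links side by side.

Sz\'ekely's crossing lemma for multigraphs~\cite[Theorem 7]{Sz97} states that a
multigraph with $n$ vertices, $e\ge5\mu n$ edges, and edge multiplicity at most
$\mu$ has crossing number $\Omega(e^3/(\mu n^2))$. We take
$\mu=\lfloor\delta' M\ell^2/n^2\rfloor$, for a small constant $\delta'>0$, and call
a pair of points \emph{popular} if it is joined by more than $\mu$ links. Let $e$ be
the number of links that join unpopular pairs. Then either $e<5\mu n=o(M)$, or
$$
e^3=O(\mu n^2X)=O(\delta' M^3).
$$
We fix $\delta'$ so that $e\le M/10$.

For a flag $F=(a,J)$, let $R_F$ be the number of popular pairs $\{a,a'\}$ with
$a\prec_J a'$. A popular pair is counted for at most one flag, so
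\begin{equation} \label{eq:R}
\sum_F R_F\le \frac{3M}{\mu}=O\left(\frac{n^2}{\ell^2}\right)
=O\left(n^{4/3}\lambda^{-2}\right).
\end{equation}

\paragraph{Pairs of triples of the same type.}
By (\ref{eq:R}) and (\ref{eq:Q}), the thresholds
$$
R=\frac{10h}{M}\sum_F R_F \qquad\text{and}\qquad Q=\frac{10h}{M}\sum_F Q_F
$$
satisfy $R=O(n^{1/6}\lambda^{-3})$ and $Q=O(n^{1/6}\lambda^{3})$. At most $M/(10h)$
flags have $R_F>R$, and by (T2) they carry at most $M/10$ triples. The same is true
of the flags with $Q_F>Q$.

Call a remaining triple \emph{good} if each of its three chords has received a link
joining a popular pair, and its flag satisfies $R_F\le R$ and $Q_F\le Q$. We have
now excluded five sets of at most $M/10$ triples each, so at least $M/2$ triples are
good.

For a good triple $(b_1,b_2,b_3)$ with flag $(a,J)$, let $aa_{ij}$ be the link
assigned to its chord $\{b_i,b_j\}$. The \emph{type} of the triple consists of its
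flag, the points $a_{12},a_{13},a_{23}$, and its cell. For a given flag $F$ there
are at most $R_F$ choices for each $a_{ij}$ and at most $Q_F$ choices for the cell.
The number $Y$ of types therefore satisfies
$$
Y\le R^2Q\sum_F R_F=O\left(n^{11/6}\lambda^{-5}\right).
$$
Let $N$ be the number of ordered pairs of distinct good triples of the same type. By
the Cauchy--Schwarz inequality,
\begin{equation} \label{eq:lower}
N\ge \frac{(M/2)^2}{Y}-M=\Omega\left(n^{13/6}\lambda^{3}\right).
\end{equation}

To bound $N$ from above, take such a pair $(b_1,b_2,b_3)$, $(c_1,c_2,c_3)$. The two
triples have the same pin $a$, so they are disjoint. Each $a_{ij}$ lies to the right
of $a$, and is a pin of both chords $\{b_i,b_j\}$ and $\{c_i,c_j\}$. Hence
Proposition~\ref{prop:parity} applies. It gives two distinct points $b=b_i$ and
$c=c_i$ in the same cell, and a link $aa_{ij}$, assigned to a chord that contains
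$b$, which meets the line $bc$. These data determine the pair of triples: the pin is
the left endpoint of the link, and by (T2) a triple is determined by its pin and any
one of its points.

By (iii), there are at most $2n^2/r^2$ choices for $(b,c)$. Fix one of them, and
consider a link $aa'$ of a chord that contains $b$. The link lies to the left of
$b$, so it meets the line $bc$ only if $\sigma(b,c)$ lies in the closed interval
between $\sigma(a,b)$ and $\sigma(a',b)$. In that case $\sigma(b,c)$ belongs to the
class of the chord, so this class is determined by $(b,c)$. By (\ref{eq:blocks}),
the link belongs to one of at most $2h/\ell$ blocks. By (\ref{eq:mono}), each of
these blocks has at most two such links. Consequently,
$$
N\le \frac{2n^2}{r^2}\cdot\frac{4h}{\ell}=O\left(n^{13/6}\lambda^{-5}\right).
$$
For large $n$ this contradicts (\ref{eq:lower}). Small values of $n$ affect only the
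constant, so we have proved the following.

\begin{theorem} \label{thm:main}
There is an absolute constant $c>0$ such that, for every strictly convex norm on
$\reals^2$ and every set $P$ of $n\ge2$ points, some point of $P$ has at least
$c\,n^{5/6}/\log^3 n$ distinct distances to the other points of $P$.
\end{theorem}

\noindent{\bf Remark.}
The conclusion holds for almost all points of $P$, after a small change in the
bound. Suppose that $m$ points of $P$ have at most $s\ge2$ distinct distances each.
Applying the theorem to these points alone gives $m=O(s^{6/5}\log^{18/5}s)$. In
particular, all but $o(n)$ points of $P$ have at least $n^{5/6}/\log^4 n$ distinct
distances.

\section{Discussion} \label{sec:disc}

The proof never bounds the number of intersections of two bisectors by a constant.
It shows only that the polygonal paths through their pins have few crossings on
average. This is the reason that no regularity of the unit circle is needed, and
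that the constant in Theorem~\ref{thm:main} is the same for all norms.

Translation invariance is not needed either. Provided that the changes of
coordinates are applied to the metric as well as to the points, the argument uses
only (N1) and (N2). It therefore holds for every metric with these two properties on
a convex open subset of the plane. The Hilbert metric of a bounded strictly convex
domain is an example (see \cite{Bu}).

The main open problem is whether every strictly convex norm forces $n^{1-o(1)}$
distinct distances. This would be essentially the best possible, since equally
spaced points on a line have $n-1$ distances in any norm. A more modest goal is the
exponent $6/7$ of \cite{ST}. For the Euclidean norm, the alternative in
Proposition~\ref{prop:parity} becomes exact collinearity of $a$, $b_i$ and $c_i$,
which the Szemer\'edi--Trotter theorem controls. In general we know only that the
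line $b_ic_i$ meets a link at $a$, and a better count of these near-collinearities
would improve our bound.

Finally, the logarithmic factors come from two places, the choice of a single depth
in the tree of slopes and the random sampling in Proposition~\ref{prop:cells}. We
have not tried to optimize them, and it would be interesting to remove them
altogether.

\begin{thebibliography}{99}

\bibitem{ABS}
N. Alon, M. Buci\'c and L. Sauermann,
Unit and distinct distances in typical norms,
arXiv:2302.09058.

\bibitem{Al}
M. AlQady, R. Chabot, W. Dudarov, L. Ge, M. Juvekar, et al.,
Distinct distances with $\ell_p$ spaces,
arXiv:2010.05184.

\bibitem{BMP}
P. Brass, W. Moser and J. Pach,
{\it Research Problems in Discrete Geometry},
Springer, New York, 2005.

\bibitem{Bu}
H. Busemann,
{\it The Geometry of Geodesics},
Academic Press, New York, 1955.

\bibitem{CEGSW}
K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir and E. Welzl,
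Combinatorial complexity bounds for arrangements of curves and spheres,
{\it Discrete Comput. Geom.} 5 (1990), 99--160.

\bibitem{Er}
P. Erd\H os,
On sets of distances of $n$ points,
{\it Amer. Math. Monthly} 53 (1946), 248--250.

\bibitem{Ga}
J. Garibaldi,
{\it Erd\H os Distance Problem for Convex Metrics},
Ph.D. thesis, University of California, Los Angeles, 2004.

\bibitem{GIS}
J. Garibaldi, A. Iosevich and S. Senger,
{\it The Erd\H os Distance Problem},
Amer. Math. Soc., Providence, 2011.

\bibitem{GIOW}
L. Guth, A. Iosevich, Y. Ou and H. Wang,
On Falconer's distance set problem in the plane,
{\it Invent. Math.} 219 (2020), 779--830.

\bibitem{GK}
L. Guth and N. H. Katz,
On the Erd\H os distinct distances problem in the plane,
{\it Annals Math.} 181 (2015), 155--190.

\bibitem{KT}
N. H. Katz and G. Tardos,
A new entropy inequality for the Erd\H os distance problem,
in {\it Towards a Theory of Geometric Graphs},
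Contemp. Math. 342, Amer. Math. Soc., 2004, pp.~119--126.

\bibitem{MS}
L. MacArthur and A. Sheffer,
Distinct distances under well-behaved norms,
arXiv:2611.29686.

\bibitem{MSW}
H. Martini, K. J. Swanepoel and G. Wei\ss,
The geometry of Minkowski spaces---a survey. Part I,
{\it Expo. Math.} 19 (2001), 97--142.

\bibitem{OA}
OpenAI,
The weak pinned planar distance theorem,
preprint, 2026, github.com/openai/math.

\bibitem{ST}
J. Solymosi and Cs. D. T\'oth,
Distinct distances in the plane,
{\it Discrete Comput. Geom.} 25 (2001), 629--634.

\bibitem{SZ}
J. Solymosi and J. Zahl,
Improved Elekes--Szab\'o type estimates using proximity,
{\it J. Combinat. Theory Ser. A} 201 (2024), 105813.

\bibitem{Sz97}
L. Sz\'ekely,
Crossing numbers and hard Erd\H os problems in discrete geometry,
{\it Combinat. Probab. Comput.} 6 (1997), 353--358.

\end{thebibliography}
\end{document}
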